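\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}\par\smallskip}

\title[Locally flat branching in dimension four]{Sto\"ilow's theorem fails for locally flat branching\\ in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every branched cover of the $2$-sphere is holomorphic in suitable topological coordinates. In higher dimensions one may ask for coordinates in which a branched cover is quasiregular. We show that in dimension four this can fail for the simplest possible branching. There is a simple branched cover $S^4\to S^4$ whose branch values form a locally flat embedded surface, and which is not topologically equivalent to any quasiregular map. The obstruction is global and comes from gauge theory on quasiconformal $4$-manifolds.

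We also show that the obstruction is unstable: the product of this cover with the identity of a circle is topologically equivalent to a piecewise linear map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quasiregular representatives}

Consider a \textbf{branched cover} $f:M\to N$, that is, a continuous, open, discrete, sense-preserving map between closed oriented topological $n$-manifolds. Its branch set $B_f$ is the set of points at which it is not a local homeomorphism, and $A_f:=f(B_f)$ is its set of branch values. The maps $h_1\circ f\circ h_2$, with $h_1,h_2$ homeomorphisms, are \textbf{topologically equivalent} to $f$. A \textbf{quasiregular representative} of $f$ is a quasiregular map which is topologically equivalent to it.

By Sto\"ilow's theorem, every branched cover $S^2\to S^2$ is topologically equivalent to a rational map. Heinonen and Semmes asked whether every branched cover $S^n\to S^n$, $n\geq3$, has a quasiregular representative \cite[Question~28]{HS}; see \cite{DPT} for a survey of their problems. There is a positive answer under a global tameness hypothesis.

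\begin{theorem}[Luisto--Prywes, {\cite[Thm.~1.1]{LP}}]\label{thm:LP}
Let $f:S^n\to S^n$ be a branched cover such that $A_f$ is contained in a simplicial $(n-2)$-complex in $S^n$. Then $f$ is topologically equivalent to a PL map. In particular, it has a quasiregular representative.
\end{theorem}

Without such a hypothesis the answer is negative, by the recent preprint \cite{BC}. See also \cite{Zh} for obstructions in the related problem of remetrizing the source. The preprint \cite{BC} contains a positive criterion as well. For $n\neq4$, a cover with local winding models has a quasiregular representative if its branch values are flat in the charts of some Lipschitz structure on the target \cite[Prop.~5.2]{BC}. This uses Sullivan's uniqueness theorem for Lipschitz structures \cite{Su}, which is why dimension four is excluded.

\subsection{Branching along a locally flat surface}

These results leave the following problem. \emph{Does a branched cover $S^4\to S^4$ have a quasiregular representative if its branch values form a locally flat surface?} The corresponding question in dimension three has a positive answer by Theorem~\ref{thm:LP}, since locally flat links are tame.

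There can be no local obstruction. Over a small ball in the target, such a cover is a disjoint union of homeomorphisms and winding maps. We will only need the twofold winding map
\[
w:\R^2\times\C\to\R^2\times\C,\qquad w(u,z)=(u,z^2),
\]
which is topologically equivalent to the quasiregular map $(u,z)\mapsto(u,z^2/|z|)$. We show that the answer is nevertheless negative.

\begin{theorem}[A tame cover with no quasiregular representative]\label{thm:main}
For every sufficiently large $d$ there is a branched cover $f:S^4\to S^4$ of degree $d$ with the following properties.
\begin{enumerate}
\item The set $A_f$ is a closed, locally flat, embedded surface. The map $f$ sends $B_f$ homeomorphically onto $A_f$, and near each point of $B_f$ it is topologically equivalent to $w$.
\item The map $f$ is not quasiregular for any choice of quasiconformal structures on its source and target. In particular, it has no quasiregular representative.
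\end{enumerate}
\end{theorem}

The surface $A_f$ is disconnected and has nonorientable components. We do not decide whether there is an example with $A_f$ connected or orientable.

The proof compares two covers of the same sphere. Suppose that $g:Y\to S^4$ is simply branched along some of the components of $A_f$. Then every branched germ of $g$ is also a germ of $f$. Coordinates which make $f$ quasiregular can therefore be pulled back to a quasiconformal atlas on $Y$. We arrange that $Y$ is one of the manifolds which, by the work of Donaldson and Sullivan \cite{DS}, have no such atlas.

A suitable $Y$ is the double cover of $S^4$ along an explicit nonorientable surface $F$. The first difficulty is to make $F$ a branch surface of a second cover, whose source is a sphere. We do this by immersion theory (Proposition~\ref{prop:existence}). The resulting cover has further branch surfaces, which may cross $F$ and each other.

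The second difficulty is to remove these crossings. Our procedure adds handles to $F$. Done directly, this would make the intersection form of $Y$ indefinite and destroy the obstruction. We therefore modify both covers at once, adding sheets so that neither source changes (Proposition~\ref{prop:nodes}). Iori and Piergallini \cite{IP} used an additional sheet to remove pairs of nodes from a single PL cover. We use that idea, and give a direct argument for the simultaneous version.

\subsection{Application: An unstable failure of piecewise linearity}

Theorem~\ref{thm:main} shows that the hypothesis of Theorem~\ref{thm:LP} cannot be replaced by its local version in topological charts. The failure disappears after one stabilization.

\begin{corollary}\label{cor:stable}
There is a branched cover $f:S^4\to S^4$ which has no quasiregular representative, such that $f\times\id:S^4\times S^1\to S^4\times S^1$ is topologically equivalent to a PL map, and hence has one.
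\end{corollary}

\subsection{Organization of the paper}

In \S~\ref{sec:background} we fix a class of covers, show how quasiconformal structures pass from one cover to another, and recall the gauge-theoretic obstruction.

We construct the two covers in \S~\ref{sec:two}. The cover by $Y$ is built in \S~\ref{subsec:Y}, and the cover by the sphere in \S~\ref{subsec:sphere}.

In \S~\ref{subsec:operations} we describe two operations on covers, and in \S~\ref{subsec:nodes} we use them to remove crossings. Theorem~\ref{thm:main} and Corollary~\ref{cor:stable} are proved in \S~\ref{subsec:proofs}.

Appendix~\ref{appx} converts a regular homotopy of $3$-spheres into a branched map of a cylinder.

\section{Branched covers and quasiconformal structures}\label{sec:background}

\subsection{Admissible covers}

Fix a point $\infty\in S^4$ and a smooth structure on
\[
R:=S^4\setminus\{\infty\}.
\]
This smooth structure need not be standard; it will be chosen in \S~\ref{subsec:Y}. The manifold $R$ is contractible, and hence parallelizable.

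\begin{definition}
A branched cover $p:M\to S^4$ is \textbf{admissible} if the following hold.
\begin{itemize}
\item The set $B_p$ is a finite disjoint union of closed connected surfaces. Each is mapped homeomorphically onto a smooth surface in $R$, called a \textbf{branch surface} of $p$.
\item Near each point of $B_p$, the map $p$ is topologically equivalent to $w$.
\end{itemize}
An admissible cover is \textbf{nodal} if its branch surfaces are pairwise transverse and no three have a common point. Their intersection points are its \textbf{nodes}. It is \textbf{embedded} if its branch surfaces are pairwise disjoint.
\end{definition}

An embedded cover has property (1) of Theorem~\ref{thm:main}.

Let $\tilde C$ be a component of $B_p$, and put $C=p(\tilde C)$. It has a compact neighborhood $K$ which contains no other branch points and satisfies $K\cap p^{-1}(C)=\tilde C$. Let $V$ be a tubular neighborhood of $C$ which misses the image of the frontier of $K$. Then $K\cap p^{-1}(V)\to V$ is a double cover branched along $C$. This has two consequences.

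First, $M\setminus p^{-1}(\infty)$ inherits a smooth structure from $R$. All smooth submanifolds of $M$ below lie in this open set.

Second, on $K\cap p^{-1}(V)$ we may compose $p$ with a diffeomorphism of $V$ supported in its interior. This moves $C$ and no other branch surface. Hence \emph{an admissible cover can be made nodal without changing its source, while keeping any one chosen branch surface fixed.}

\subsection{Pulling back quasiconformal charts}

A continuous map $q$ from a domain in $\R^n$ to $\R^n$ is \textbf{quasiregular} if it lies in $W^{1,n}_{\mathrm{loc}}$ and $|Dq|^n\leq K\det Dq$ almost everywhere, for some constant $K$. A \textbf{quasiconformal structure} on a manifold is an atlas with locally quasiconformal transition maps. Quasiregularity of a map between such manifolds is tested locally in oriented charts.

We use two inequalities for the conformal modulus of a path family $\Gamma$. If $q$ is a nonconstant quasiregular map which takes no value more than $m$ times, then
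\begin{equation}\label{eq:modulus}
\Mod(\Gamma)\leq m\,K_O(q)\Mod(q\Gamma),\qquad \Mod(q\Gamma)\leq K_I(q)\Mod(\Gamma).
\end{equation}
Here $K_O$ and $K_I$ are the outer and inner dilatations. These are the $K_O$-inequality and Poletsky's inequality \cite[Thms.~II.2.4, II.8.1]{Ri}.

\begin{lemma}\label{lem:transfer}
Let $f:M\to S^4$ and $g:Y\to S^4$ be embedded covers such that every branch surface of $g$ is a branch surface of $f$. Suppose that $f$ is quasiregular for some quasiconformal structures on $M$ and $S^4$. Then $Y$ has a quasiconformal structure.
\end{lemma}

\begin{proof}
For each $y\in Y$ we define an open embedding $\theta_y$ of a neighborhood of $y$ into $S^4$ or $M$, and a quasiregular map $q_y$, such that $q_y\circ\theta_y=g$.

If $y\notin B_g$, let $\theta_y$ be a restriction of $g$ and let $q_y=\id_{S^4}$.

If $y\in B_g$, choose a neighborhood $V$ of $g(y)$ with $V\cap A_f=V\cap A_g$ and $(V,V\cap A_g)\cong(\R^4,\R^2)$. The branched components of $g^{-1}(V)$ and of $f^{-1}(V)$ are both the double cover of this pair. Let $\theta_y$ be an isomorphism between them over $V$, and let $q_y=f$.

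A transition map $\psi=\theta_{y'}\circ\theta_y^{-1}$ satisfies $q_{y'}\circ\psi=q_y$. Read this identity in small charts. For every path family $\Gamma$ we have $q_y\Gamma=q_{y'}(\psi\Gamma)$, and the multiplicities are at most $\deg f$. By \eqref{eq:modulus} there is a constant $c$, independent of $\Gamma$, with
\[
c^{-1}\Mod(\Gamma)\leq\Mod(\psi\Gamma)\leq c\Mod(\Gamma).
\]
This is the geometric definition of quasiconformality. The charts pulled back by the maps $\theta_y$ therefore form a quasiconformal atlas.
\end{proof}

\subsection{The gauge-theoretic obstruction}

\begin{theorem}[Fintushel--Stern \cite{FS1}, Donaldson--Sullivan \cite{DS}]\label{thm:DS}
Let $Y$ be a closed, simply connected, oriented topological $4$-manifold with negative definite intersection form. Suppose that the form represents $-2$ and does not represent $-1$. Then $Y$ has no quasiconformal structure.
\end{theorem}

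For smooth structures this is due to Fintushel and Stern. Donaldson and Sullivan carry their argument over to quasiconformal manifolds in proving \cite[Thm.~1]{DS}. Since we apply it to an odd form, we recall where the form enters.

Choose a class $\kappa$ with $\kappa^2=-2$, and consider the $SO(3)$-bundle $\R\oplus L$ with $c_1(L)=\kappa$. It has $p_1=-2$. By the Fredholm theory and index formula of \cite{DS}, its moduli space of anti-self-dual connections has expected dimension $-2p_1-3=1$. The energy is half that of a bubble, so their compactness theorem shows that the moduli space is compact. After perturbation it is a compact $1$-manifold with one boundary point for each reducible connection.

The reducible connections correspond to the pairs $\pm\kappa'$ with $\kappa'\equiv\kappa \pmod 2$ and $\kappa'^2=-2$. The classes $(\kappa\pm\kappa')/2$ are integral, and their squares sum to $-2$. Neither has square $-1$, so one of them vanishes. There is thus exactly one boundary point, which is impossible. The parity of the form plays no role.

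\section{Two covers with a common branch surface}\label{sec:two}

\subsection{A double cover with no quasiconformal structure}\label{subsec:Y}

The pretzel knot $P(-3,5,7)$ is a well-known example of a knot which is topologically slice but not smoothly slice; see \cite{FS2} and \cite[Thm.~11.7B]{FQ}. The next proposition restates this example in terms of a closed surface. We write $e(F)$ for the normal Euler number of a surface $F$.

\begin{proposition}\label{prop:Y}
There are a smooth structure on $R$ and a smooth closed connected nonorientable surface $F\subset R$ with
\[
\chi(F)=-10,\qquad e(F)=\pm24,
\]
such that the double cover $Y$ of $S^4$ branched along $F$ has no quasiconformal structure.
\end{proposition}

\begin{proof}
Consider the tree formed by a chain $v_1,\dots,v_{11}$ and a vertex $v_0$ joined to $v_5$. Give $v_0$ weight $3$ and all other vertices weight $2$. Plumb unknotted bands in $S^3$ along this tree. The number of half twists in each band is its weight, and all twists have the same sign.

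The result is a connected nonorientable surface $F_1$ with $b_1(F_1)=12$. The three legs at $v_5$ have continued fractions $3$, $5/4$ and $7/6$. Hence $K:=\partial F_1$ is, up to reflection, the Montesinos knot with tangles $-2,\frac13,\frac45,\frac67$. Absorbing the integer twists gives the tangles $\frac13,-\frac15,-\frac17$. So $K$ is the pretzel knot $P(3,-5,-7)$, up to reflection.

For odd $a,b,c$, the Alexander polynomial of $P(a,b,c)$ is
\[
\tfrac14\bigl((ab+bc+ca)(t-2+t^{-1})+t+2+t^{-1}\bigr).
\]
Here $ab+bc+ca=-1$, so $K$ has Alexander polynomial $1$.

Write $S^4=B_1\cup B_2$ as a union of two balls, and push $F_1$ into $B_1$. By Freedman's theorem \cite[Thm.~11.7B]{FQ}, the knot $K$ bounds a disc $F_2\subset B_2$ which has a product neighborhood and satisfies $\pi_1(B_2\setminus F_2)\cong\Z$. Put $F=F_1\cup F_2$. Then $\chi(F)=-10$.

The union $X$ of $B_1$ and a product neighborhood of $F_2$ is a ball with a $2$-handle attached. It has a smooth structure in which $F$ is smooth. By Quinn's theorem \cite[\S~8.2]{FQ}, a compact connected $4$-manifold has a smooth structure away from one interior point which extends the given one on its boundary. Apply this to $S^4\setminus\inte X$, and call the point $\infty$. This defines the smooth structure on $R$.

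Write $Y=Y_1\cup Y_2$, with $Y_i$ lying over $B_i$. The manifold $Y_1$ is the plumbing of disc bundles over spheres along the weighted tree \cite{AK}. The fundamental group of the double cover of $B_2\setminus F_2$ is generated by the lift of the squared meridian, so $Y_2$ is simply connected. It has connected boundary and $\chi(Y_2)=2-1=1$, so it is contractible. Thus $Y$ is simply connected, and its intersection form is, up to sign, that of the weighted tree.

The lattice of the tree is spanned in $\R^{12}$ by the independent vectors
\[
v_i=\varepsilon_i-\varepsilon_{i+1}\quad(1\leq i\leq11),\qquad
v_0=\tfrac12(-\varepsilon_1-\dots-\varepsilon_5+\varepsilon_6+\dots+\varepsilon_{12}).
\]
If the coefficient of $v_0$ in a lattice vector is odd, then all twelve coordinates lie in $\Z+\frac12$, so its square is at least $3$. If that coefficient is even, then the coordinates are integers with even sum, so its square is even. The form is therefore definite, represents $2$, and does not represent $1$. Theorem~\ref{thm:DS} applies to $Y$ with one of its orientations.

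Finally, the Gordon--Litherland formula \cite{GL} gives $\sigma(K)=\sigma(Y_1)+\frac12e(F_1)$, where $e(F_1)$ is taken relative to the Seifert framing of $K$. This framing extends over $F_2$, and $\sigma(K)=0$. Hence $|e(F)|=2|\sigma(Y_1)|=24$.
\end{proof}

From now on $R$, $F$ and $Y$ are fixed.

\subsection{A cover by the sphere}\label{subsec:sphere}

A \textbf{formal immersion} of $V$ in $R$ is a fiberwise injective bundle map $TV\to TR$. We use the following forms of the immersion theorem.

\begin{theorem}[Smale--Hirsch \cite{Hi}; see also \cite{Gr}]\label{thm:SH}
Let $V$ be a compact smooth manifold.
\begin{enumerate}
\item If $\dim V<4$, two immersions $V\to R$ which are homotopic as formal immersions are regularly homotopic.
\item Suppose that $\dim V=4$ and that $V$ is obtained from a possibly empty codimension-zero submanifold $V_0$ by attaching handles of index at most $3$. A formal immersion which is the differential of an immersion near $V_0$ is homotopic, relative to $V_0$, to the differential of an immersion.
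\item Two immersions of a closed connected surface in the contractible manifold $R$ are regularly homotopic if they have the same normal Euler number.
\end{enumerate}
\end{theorem}

Part (3) is usually stated for $\R^4$. It holds for $R$ by part (1), since the spaces of formal immersions in $R$ and in $\R^4$ are homotopy equivalent.

\begin{proposition}\label{prop:existence}
There is a nodal cover $f:S^4\to S^4$ which has $F$ as a branch surface.
\end{proposition}

\begin{proof}
It suffices to construct an admissible cover. We do so in four steps, starting from the standard smooth $S^4$ as source.

\step{1}{We choose the branch set and the winding maps along it.}

The projective plane embeds smoothly in $\R^4$ with either of the normal Euler numbers $\pm2$. A connected sum of nine copies of one sign and three of the other gives a surface $\tilde F$ with $\chi(\tilde F)=-10$ and $e(\tilde F)=e(F)/2$. Place it in the open upper hemisphere, and let $\rho$ be the reflection in the equator.

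Let $\Sigma$ be the union of $\tilde F$, of $\rho(\tilde F)$, and of nine disjoint round $2$-spheres in the equator. Then
\[
\rho(\Sigma)=\Sigma,\qquad \chi(\Sigma)=-10-10+18=-2.
\]
Let $N$ be a closed $\rho$-invariant tubular neighborhood of $\Sigma$, regarded as a disc bundle. Squaring in the fibers is compatible with rotations and with complex conjugation. It therefore defines a smooth map $\omega:N\to N'$ to another disc bundle over $\Sigma$, which is locally the map $w$. Orient $N'$ so that $\omega$ preserves orientation. On each component, the Euler number of $N'$ is twice that of $N$.

The components of $N'$ can thus be embedded in $R$, one at a time, as tubular neighborhoods of the following surfaces:
\begin{itemize}
\item the surface $F$;
\item a sum of twelve projective planes in a coordinate ball, with normal Euler number $-e(F)$;
\item nine round $2$-spheres in a coordinate ball.
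\end{itemize}
We call these the \emph{prescribed surfaces}. They need not be disjoint.

\step{2}{We show that the tangent bundle, modified by the winding, is trivial.}

Glue $\omega^*TN'$ over $N$ to $TS^4$ over $S^4\setminus\Sigma$, using $d\omega$. This gives an oriented bundle $E\to S^4$ of rank four. It comes with a map $TS^4\to E$ which is an isomorphism away from $\Sigma$.

The construction is invariant under $\rho$, so $\rho^*E\cong E$ as real bundles. Since $\rho$ reverses orientation, $p_1(E)=0$.

Choose a vector field $\xi$ on $\Sigma$ with nondegenerate zeros. On $N$ take the sum of a horizontal lift of $\xi$ and the radial field. Extend it to a vector field on $S^4$ with nondegenerate zeros. Its image in $E$ has the same zeros. Away from $\Sigma$ their indices are unchanged. At a zero on $\Sigma$ the image has the local form $(u,z)\mapsto(\xi(u),2z^2)$, so the index doubles. The Euler number of $E$ is therefore
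\[
\chi(S^4)+\chi(\Sigma)=0.
\]
An oriented bundle of rank four on $S^4$ is determined by its Euler and Pontryagin classes. Hence $E$ is trivial.

\step{3}{We define the cover outside a ball.}

Choose oriented trivializations of $E$ and $TR$. The map $\omega$ is a homotopy equivalence. After a homotopy, the trivialization of $E|_N$ is thus pulled back from one of $TN'$. This defines a formal immersion of $N'$ in $R$.

By Theorem~\ref{thm:SH}(2) it is homotopic to an immersion $\iota:N'\to R$. The restriction of $\iota$ to each component of the zero section has the same normal Euler number as the corresponding prescribed surface. By Theorem~\ref{thm:SH}(3) it is regularly homotopic to an embedding onto that surface. The regular homotopy extends to $N'$ after shrinking the fibers. So we may assume that $\iota$ embeds each component of $N'$ as a tubular neighborhood of its prescribed surface.

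Put $\varphi=\iota\circ\omega$ on $N$. Since $R$ is contractible, $\varphi$ extends continuously to $S^4$. The isomorphism $E|_N\to\varphi^*TR|_N$ given by $d\iota$ is homotopic to the one given by the trivializations, so it extends over $S^4$. Away from $\Sigma$ we have $E=TS^4$. We obtain an orientation-preserving formal immersion of $S^4\setminus\Sigma$ which equals $d\varphi$ on $N\setminus\Sigma$.

Replace $N$ by a slightly thinner neighborhood, and choose a smooth closed ball $B$ disjoint from it. The manifold $S^4\setminus\inte(N\cup B)$ is connected and has the boundary component $\partial B$. It is therefore obtained from a collar of $\partial N$ by attaching handles of index at most $3$. By Theorem~\ref{thm:SH}(2), the map $\varphi|_N$ extends to
\[
\varphi:S^4\setminus\inte B\to R,
\]
which is an orientation-preserving immersion away from $\Sigma$, in the given formal class.

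\step{4}{We fill in the ball.}

By Theorem~\ref{thm:SH}(2), the formal immersion on $B$ is homotopic to an orientation-preserving immersion $\varphi':B\to R$. The restrictions of $\varphi$ and $\varphi'$ to $\partial B$ are formally homotopic. They are regularly homotopic by Theorem~\ref{thm:SH}(1).

Lemma~\ref{lem:cylinder} joins these restrictions by a map $\Phi:S^3\times[0,1]\to S^4$. Define
\[
f=\varphi\cup\Phi\cup\varphi':(S^4\setminus\inte B)\cup(S^3\times[0,1])\cup B\longrightarrow S^4.
\]
The source is a sphere. Along each seam, the maps on the two sides are orientation-preserving local embeddings which agree on the seam. Their images lie locally on opposite sides of the immersed hypersurface, so $f$ is a local homeomorphism there.

Hence $f$ is admissible. Its branch surfaces are the prescribed surfaces, including $F$, and the spheres supplied by Lemma~\ref{lem:cylinder}.
\end{proof}

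\section{Removing the nodes}

\subsection{Slits and tubes}\label{subsec:operations}

Let $p:M\to S^4$ be a nodal cover. To \textbf{add a new sheet} is to replace it by $p\sqcup\id:M\sqcup S^4\to S^4$.

\subsubsection{Slits}
Let $D\subset R\setminus A_p$ be a smooth $3$-ball or solid torus, and choose two disjoint lifts of $D$. Cut the source along the interiors of these lifts. Then glue the positive side of each lift to the negative side of the other. We call this a \textbf{slit} at $D$. The result is a nodal cover with one more branch surface, $\partial D$, and with the same nodes.

Suppose that $D$ is a ball. Then the slit removes two $4$-balls from the source and identifies the resulting boundary spheres. The two copies of $D$ form a smooth $3$-sphere $S_D$ in the new source. Surgery on $S_D$, meaning cutting along it and capping off with two balls, recovers the old source. In particular, a slit at a ball which joins $M$ to a new sheet has source $M\#S^4\cong M$.

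\begin{lemma}\label{lem:loop}
Let $p:M\to S^4$ be a nodal cover with $M\cong S^1\times S^3$. There is a nodal cover with source $S^4$ whose branch surfaces are those of $p$ and one torus disjoint from them.
\end{lemma}

\begin{proof}
By general position, a generator of $\pi_1(M)$ is represented by a circle $\ell$ which $p$ embeds smoothly in $R\setminus A_p$. Let $D$ be a thin solid torus with core $p(\ell)$. Add a new sheet, and slit at $D$ between the lift along $\ell$ and the new sheet.

The new source is the union of the exteriors of $\ell\subset M$ and of $p(\ell)\subset S^4$, glued along $S^1\times S^2$. The second exterior is simply connected, so the union is simply connected by van Kampen's theorem. Its Euler characteristic is $0+2=2$. It is therefore a homotopy sphere, and is homeomorphic to $S^4$ by Freedman's theorem \cite{FQ}.
\end{proof}

\subsubsection{Tubes}
Consider a smoothly embedded box $D^2\times D^2\subset R$ which meets a branch surface $C$ exactly in the two discs $\{\pm\frac12\}\times D^2$. Its \textbf{core} is the arc $[-\frac12,\frac12]\times\{0\}$.

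Suppose that one component of the preimage of the box is the double cover branched along these two discs. This component is the product of an annulus with $D^2$. It is thus a tubular neighborhood of the circle $c$ which lies over the core.

Replace the two discs by the annulus
\[
\bigl(\{\pm\tfrac12\}\times\{|z|\geq\tfrac12\}\bigr)\cup\bigl([-\tfrac12,\tfrac12]\times\{|z|=\tfrac12\}\bigr),
\]
with its corners rounded. Replace the component by the double cover of the box branched along this annulus. The two double covers agree near the boundary of the box. We call this \textbf{tubing} $C$ along the core.

The annulus is an unknotted, untwisted band pushed into the box, so its double cover is $S^2\times D^2$. Thus tubing changes the source by a surgery on $c$. Note that the annulus misses $D^2\times\{0\}$.

\begin{lemma}\label{lem:cancel}
Let $c$ be a smooth circle and $S$ a smooth $3$-sphere in an oriented $4$-manifold, meeting transversely in exactly one point. Surgery on $c$, with any framing, and surgery on $S$ give homeomorphic manifolds.
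\end{lemma}

\begin{proof}
A regular neighborhood of $c\cup S$ is $S^1\times S^3$ with an open ball removed. Either surgery replaces this neighborhood by a ball.
\end{proof}

\subsection{Simultaneous removal of nodes}\label{subsec:nodes}

\begin{definition}
A \textbf{compatible pair} consists of a nodal cover $f:S^4\to S^4$ and an embedded cover $g:Y\to S^4$ such that every branch surface of $g$ is a branch surface of $f$.
\end{definition}

\begin{proposition}\label{prop:nodes}
Let $(f,g)$ be a compatible pair in which $f$ has at least one node. Then there is a compatible pair with two fewer nodes.
\end{proposition}

\begin{proof}
The proof has five steps.

\step{1}{We choose two nodes and describe the sheets between them.}

Let $C$ and $C'$ be branch surfaces of $f$ which meet. The branch surfaces of $g$ are disjoint, so we may assume that $C'$ is not one of them. Since $H_2(S^4;\Z/2)=0$, the set $C\cap C'$ has an even number of points. Choose two of them, $x_-$ and $x_+$, and join them by a smooth arc $\alpha\subset C$ which contains no other node.

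There is a box with core $\alpha$ in which $C=D^2\times\{0\}$ and $C'=\{\pm\frac12\}\times D^2$, and which meets no other branch surface. At each node the two branch points lie on disjoint pairs of sheets. So one component of the preimage of the box is the double cover along $C$. We call this component the \emph{$C$-part}. The remaining components are branched only over $C'$.

Let $U$ be a small ball about the center of the box, disjoint from $C'$. Outside the $C$-part, the preimage of $U$ consists of single sheets. When these are continued along $\alpha$, two of them, $a_-$ and $b_-$, come together over $x_-$. Likewise two of them, $a_+$ and $b_+$, come together over $x_+$.

Choose points $y_-,y_+\in\alpha\cap U$ so that $x_-,y_-,y_+,x_+$ occur in this order. Join $y_-$ to $y_+$ by a semicircle $\gamma\subset U$ which is normal to $C$ at its ends and is otherwise disjoint from $C$. Choose small disjoint $3$-balls $D_1,\dots,D_4\subset U\setminus C$, each crossing $\gamma$ transversely at its center, in this order.

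\step{2}{We make slits at these balls.}

Choose one of the two lifts of $\gamma$ to the $C$-part. Add a new sheet, and slit at both $D_1$ and $D_2$ between this lift and the new sheet.

At $D_3$ and $D_4$ there are three cases.
\begin{enumerate}
\item[(i)] If $\{a_-,b_-\}=\{a_+,b_+\}$, add another new sheet. Slit at both $D_3$ and $D_4$ between $a_-$ and this sheet.
\item[(ii)] If the two pairs share exactly one sheet, name them so that $b_-=b_+$. Slit at $D_3$ between $a_-$ and $a_+$, and do nothing at $D_4$.
\item[(iii)] If the two pairs are disjoint, slit at $D_3$ between $a_-$ and $a_+$, and at $D_4$ between $b_-$ and $b_+$.
\end{enumerate}

\step{3}{We tube $C$, and then $C'$.}

Two lifts of $\gamma$ leave the branch point over $y_-$. One is unaffected by the slits. The other enters the new sheet at $D_1$ and returns at $D_2$. Both arrive at the branch point over $y_+$, so they form a circle $c_1$. We may therefore tube $C$ along $\gamma$, using a box so thin that it meets no other branch surface.

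Let $\alpha'$ be the following arc on the tubed surface. It follows $\alpha$ from $x_-$ to the foot of the tube, runs along the tube parallel to $\gamma$, and then follows $\alpha$ to $x_+$. It crosses each $D_i$ once, in order.

In each of the three cases, the slits at $D_3$ and $D_4$ carry $\{a_-,b_-\}$ to $\{a_+,b_+\}$. So the two lifts of $\alpha'$ which leave the $C'$-branch point over $x_-$ meet again over $x_+$. They form a circle $c_2$.

Choose a thin box with core $\alpha'$ in which the tubed surface $C$ is $D^2\times\{0\}$ and $C'$ is $\{\pm\frac12\}\times D^2$, and which meets no other branch surface. Tube $C'$ along $\alpha'$. The new annulus misses $C$. Thus the nodes $x_\pm$ disappear, and no node has been created.

\step{4}{We identify the source.}

The circle $c_1$ meets $S_{D_2}$ transversely in one point, and $c_2$ meets $S_{D_3}$ transversely in one point. The sets $c_1\cup S_{D_2}$ and $c_2\cup S_{D_3}$ are disjoint. Indeed, the first lies in the $C$-part and its new sheet, while the second lies in the other sheets.

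By Lemma~\ref{lem:cancel}, surgery on $c_1$ and $c_2$ has the same result as surgery on $S_{D_2}$ and $S_{D_3}$. The source is therefore homeomorphic to the one obtained by making only the slits at $D_1$ and $D_4$.

The slit at $D_1$ is a connected sum with $S^4$. In case (i) so is the slit at $D_4$, and in case (ii) there is no such slit. In these two cases the source is $S^4$. In case (iii) the slit at $D_4$ joins two sheets of a connected source, and the result is $S^1\times S^3$. Lemma~\ref{lem:loop} then restores the source to $S^4$ without adding nodes. This defines the new cover $f$.

\step{5}{We modify $g$.}

If $C$ is not a branch surface of $g$, then none of the branch surfaces of $g$ has changed, and we leave $g$ as it is.

Suppose that $C$ is a branch surface of $g$. Then $g$ also has a $C$-part over $U$. Add a new sheet to $g$, slit at $D_1$ and $D_2$ as in Step~2, and tube $C$ along $\gamma$ in the same box as in Step~3. As in Step~4, the surgery cancels the slit at $D_2$. The new source is $Y\#S^4\cong Y$.

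In the new cover $g$, the surface $C$ is replaced by the tubed surface, and the spheres $\partial D_1$ and $\partial D_2$ are added. The branch surfaces remain pairwise disjoint, and each is a branch surface of the new $f$.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The covers of Propositions~\ref{prop:existence} and~\ref{prop:Y} form a compatible pair. There are finitely many nodes. Repeated application of Proposition~\ref{prop:nodes} gives a compatible pair $(f,g)$ in which $f$ is embedded.

Adding a new sheet to $f$ and joining it by a slit at a small ball raises the degree by one. The source remains $S^4$, the cover remains embedded, and the pair remains compatible. So every sufficiently large degree occurs, and property (1) holds.

If $f$ were quasiregular for some quasiconformal structures, then $Y$ would have a quasiconformal structure by Lemma~\ref{lem:transfer}. This contradicts Proposition~\ref{prop:Y}. A quasiregular representative $h_1\circ f\circ h_2$ would provide such structures, by transporting the standard ones along $h_1$ and $h_2$. This proves (2).
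\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Let $f$ be the embedded cover just constructed, and put $A=A_f$. The smooth structure of $R$ gives a PL structure near $A$, in which $A$ is a locally flat PL submanifold. The relative Kirby--Siebenmann class lies in
\[
H^4(S^4,A;\Z/2)\cong H^4(S^4;\Z/2).
\]
Under this isomorphism it corresponds to the absolute class of $S^4$, so it vanishes. Its pullback to $(S^4\times S^1,A\times S^1)$ vanishes as well.

In dimension at least five this class is the only obstruction to extending a PL structure, and the PL structures on a PL manifold are classified by $H^3(\,\cdot\,;\Z/2)$ \cite[Essay~IV]{KS}. Hence the target $S^4\times S^1$ has a PL structure in which $A\times S^1$ is a locally flat PL submanifold.

Triangulate this pair and lift the triangulation along $f\times\id$. The branched local models are double covers of standard PL ball pairs. So the source becomes a PL manifold and the map becomes simplicial. Since $H^3(S^4\times S^1;\Z/2)=0$, both PL structures are equivalent to the standard one. A simplicial map which is nondegenerate and orientation-preserving on each top-dimensional simplex is quasiregular.
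\end{proof}

\appendix

\section{Regular homotopies and branched cylinders}\label{appx}

A regular homotopy of a hypersurface may move it backwards as well as forwards. We replace each small backward motion by a forward motion through the complementary ball in $S^4$. This is Alexander's device for reversing negatively oriented simplices \cite{Al}. The small lenses to which we apply it play the role of the wrinkles of Eliashberg and Mishachev \cite{EM}; compare also the treatment of folded maps in \cite{Gr}.

\begin{lemma}\label{lem:cylinder}
Fix an orientation of $S^3\times[0,1]$, and let $i_0,i_1:S^3\to R$ be regularly homotopic immersions. There is a continuous map $\Phi:S^3\times[0,1]\to S^4$ which restricts to $i_0$ and $i_1$ at the two ends and has the following properties.
\begin{itemize}
\item Away from finitely many disjoint $2$-spheres in the interior, $\Phi$ is an orientation-preserving local embedding.
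\item Each of these spheres is mapped homeomorphically onto a smooth sphere in $R$. Near each of its points, $\Phi$ is topologically equivalent to $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $i_0\prec i_1$ if such a map exists. Stacking cylinders shows that this relation is transitive. It is also unchanged if either immersion is precomposed with a diffeomorphism isotopic to the identity. By subdividing the regular homotopy, it suffices to show that each immersion $i$ has a $C^1$-neighborhood in which every ordered pair of immersions is related.

Extend $i$ to an orientation-preserving immersion $j:S^3\times\R\to R$. Take this collar so thin that $j$ embeds $O_k\times\R$ for finitely many charts $O_1,\dots,O_m\cong\R^3$ whose open unit balls cover $S^3$. Every immersion close to $i$ is, after a reparametrization isotopic to the identity, of the form $x\mapsto j(x,u(x))$ for a smooth function $u$. We denote this immersion by $u$. If $u<u'$, the slab between the graphs shows that $u\prec u'$.

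Fix a chart $O_k$ and a number $\lambda>0$. Put $v(x)=\lambda\max(0,1-|x|^2)$ in this chart, and extend $v$ by zero. We claim that
\begin{equation}\label{eq:backwards}
u\prec u'\quad\text{for all smooth $u,u'$ with $u'>u-v$.}
\end{equation}
Choose $\epsilon>0$ with $u+\epsilon-v<u'$. In $S^3\times\R$ consider the two slabs and the lens
\begin{gather*}
P=\{u\leq t\leq u+\epsilon\},\qquad P'=\{u+\epsilon-v\leq t\leq u'\},\\
L=\{x\in O_k,\ |x|\leq1,\ u+\epsilon-v\leq t\leq u+\epsilon\}.
\end{gather*}
In the coordinates $(x,t-u(x))$ the lens is convex. Hence $j(L)$ is a ball with bicollared boundary. By the generalized Schoenflies theorem \cite{Br}, the set $Q=S^4\setminus\inte j(L)$ is a ball.

Take disjoint copies of $P$, $P'$ and $Q$. Glue the top of $P$ to the bottom of $P'$ over the set where $v=0$. This gives $S^3\times[0,1]$ with an open ball removed. The boundary of the hole consists of the upper face of $L$, lying in $P$, and the lower face of $L$, lying in $P'$. Fill the hole with $Q$, using $j$ to identify the boundaries. The result is $S^3\times[0,1]$.

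Define $\Phi$ to be $j$ on the two slabs and the inclusion on $Q$. Along the upper face, $P$ lies below and $Q$ lies above. Along the lower face, $Q$ lies below and $P'$ lies above. So $\Phi$ is an orientation-preserving local embedding except along the rim $\{|x|=1,\ t=u+\epsilon\}$. It maps the rim homeomorphically onto a smooth sphere.

Near the rim use the normal coordinates $s=\lambda(1-|x|^2)$ and $\tau=t-u-\epsilon$. In the $(s,\tau)$-plane, $L$ is the sector $-s\leq\tau\leq0$. The pieces $P$, $Q$ and $P'$ cover consecutive sectors with angles $\pi$, $7\pi/4$ and $5\pi/4$. The total angle is $4\pi$, so the local model is $w$. This proves \eqref{eq:backwards}.

Now let $u$ and $u'$ be arbitrary, and let $v_k$ be the function $v$ for the chart $O_k$. Put $u_0=u$ and choose smooth functions $u_k$ with
\[
u_{k-1}-v_k<u_k<u_{k-1}-v_k+1.
\]
Then $u\prec u_1\prec\dots\prec u_m$ by \eqref{eq:backwards}, and $u_m<u+m-\sum_kv_k$. The open unit balls of the charts cover $S^3$, so $u_m<u'$ when $\lambda$ is large. Hence $u\prec u'$.
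\end{proof}

\begin{thebibliography}{DPT}

\bibitem[AK]{AK} S. Akbulut and R. Kirby, \emph{Branched covers of surfaces in $4$-manifolds}, Math. Ann. \textbf{252} (1980), 111--131.

\bibitem[Al]{Al} J. W. Alexander, \emph{Note on Riemann spaces}, Bull. Amer. Math. Soc. \textbf{26} (1920), 370--372.

\bibitem[BC]{BC} \emph{Branched covers of spheres without quasiregular representatives}, preprint (2026), arXiv:2612.30280.

\bibitem[Br]{Br} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. \textbf{66} (1960), 74--76.

\bibitem[DPT]{DPT} G. C. David, P. Pankka, and J. T. Tyson, \emph{The Heinonen--Semmes problems after thirty years}, arXiv:2510.19179.

\bibitem[DS]{DS} S. K. Donaldson and D. P. Sullivan, \emph{Quasiconformal $4$-manifolds}, Acta Math. \textbf{163} (1989), 181--252.

\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, \emph{Wrinkling of smooth mappings and its applications. I}, Invent. Math. \textbf{130} (1997), 345--369.

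\bibitem[FS1]{FS1} R. Fintushel and R. Stern, \emph{$SO(3)$-connections and the topology of $4$-manifolds}, J. Differential Geom. \textbf{20} (1984), 523--539.

\bibitem[FS2]{FS2} R. Fintushel and R. Stern, \emph{Pseudofree orbifolds}, Ann. of Math. (2) \textbf{122} (1985), 335--364.

\bibitem[FQ]{FQ} M. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[GL]{GL} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[Gr]{Gr} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[HS]{HS} J. Heinonen and S. Semmes, \emph{Thirty-three yes or no questions about mappings, measures, and metrics}, Conform. Geom. Dyn. \textbf{1} (1997), 1--12.

\bibitem[Hi]{Hi} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

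\bibitem[IP]{IP} M. Iori and R. Piergallini, \emph{$4$-manifolds as covers of the $4$-sphere branched over non-singular surfaces}, Geom. Topol. \textbf{6} (2002), 393--401.

\bibitem[KS]{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

\bibitem[LP]{LP} R. Luisto and E. Prywes, \emph{Open and discrete maps with piecewise linear branch set images are piecewise linear maps}, arXiv:1809.10874.

\bibitem[Ri]{Ri} S. Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem[Su]{Su} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, Geometric topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

\bibitem[Zh]{Zh} D. Zhong, \emph{Pullback metrics and homological obstructions to BLD remetrization of branched covers}, arXiv:2610.01087.

\end{thebibliography}

\end{document}
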